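\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip}

\newcommand{\OO}{\mathscr O}\newcommand{\EE}{\mathscr E}\newcommand{\GG}{\mathscr G}
\newcommand{\UU}{\mathcal U}\newcommand{\cF}{\mathcal F}\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}\newcommand{\cK}{\mathcal K}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}\newcommand{\EEnd}{\mathscr End\,}
\newcommand{\p}{\mathbb P}\newcommand{\C}{\mathbb C}\newcommand{\V}{\mathbb V}
\newcommand{\Mo}{\mathsf M}\newcommand{\MI}{\mathsf{MI}}\newcommand{\In}{\mathsf I}
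\newcommand{\ph}{\mathbf\Phi}\newcommand{\phx}{\mathbf\Phi^{!}}
\newcommand{\RR}{\mathbf R}\newcommand{\ts}{\otimes}
\DeclareMathOperator{\HH}{H}\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\cok}{cok}

\begin{document}

\title[Instantons on Fano threefolds of genus 7]{Instanton bundles on Fano threefolds of genus $7$\\ and large components of Brill-Noether loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fano threefolds of genus 7. Instanton bundles. Higher rank Brill-Noether theory. Ribbons.}
\subjclass[2020]{Primary 14J60. Secondary 14H60, 14J45, 14D20.}

\begin{abstract}
Let $X$ be any smooth prime Fano threefold of genus $7$, with dual curve $\Gamma$. Brambilla and Faenzi related, by a birational map, one $(2d-9)$-dimensional component of the moduli space of rank $2$ instantons on $X$ with $c_2=d$ to a component of the Brill-Noether locus $W^{2d-11}_{d-5,5d-24}$ of $\Gamma$.

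We prove that their map is an open immersion of the whole moduli scheme of instanton sheaves, and we find its image. For large $d$ this reaches many more components. The moduli space of instanton bundles has dimension of order exactly $d^{3/2}$, and it has at least $c\sqrt d$ irreducible components, for some $c>0$. The Brill-Noether locus itself has dimension of order $d^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex Fano threefold of Picard number one. A stable bundle of rank $2$ on $X$ is an \emph{instanton} if one of its twists has determinant $\omega_X$ and no cohomology. On $\p^3$ these are the bundles of \cite{ADHM}, whose moduli spaces are stated to be irreducible in \cite{Ti} and smooth in \cite{JV}.

The notion was extended to index $2$ by Kuznetsov \cite{Ku2} and to every index by Faenzi \cite{Fa}. The introduction of \cite{Fa} suggests the conjecture that instanton moduli spaces are smooth and irreducible when $X$ is general.

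When $X$ has index $1$, we work in the moduli scheme $\Mo_X(2,1,d)$ of stable sheaves of rank $2$ with $c_1=1$, $c_2=d$, $c_3=0$. We write $\In(d)$ for its open subscheme of \emph{instanton sheaves}, defined by $\HH^1(X,F(-1))=0$, and $\MI(d)\subset\In(d)$ for the open subscheme of locally free ones.

Suppose now that $X$ has genus $7$. Kuznetsov \cite{Ku1} constructed a functor $\phx:\mathbf D^b(X)\to\mathbf D^b(\Gamma)$, where $\Gamma$ is a curve of genus $7$. Let
\[
W_d=W^{2d-11}_{d-5,\,5d-24}
\]
be the scheme of stable bundles on $\Gamma$ of rank $d-5$ and degree $5d-24$ with $\hh^0\ge 2d-10$. Assuming that $X$ contains an unobstructed line, Brambilla and Faenzi constructed a component $\Mo(d)$ of $\Mo_X(2,1,d)$, of the expected dimension $2d-9$, whose general point is an instanton bundle. They proved that $\phx$ maps it birationally onto a component of $W_d$, and that $\Mo_X(2,1,6)\cong W_6$ for every $X$, see \cite[Theorems 5.9 and 5.11]{BF}. They left open whether $\phx(F)$ is stable for every instanton sheaf $F$ \cite[Remark 5.8]{BF}.

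Comaschi and Faenzi \cite{CF} later removed the assumption on lines from the existence of a generically smooth component, and treated higher ranks. They list the number and the dimensions of the components among the open problems.

\medskip

Here we extend the correspondence of \cite{BF} to all of $\In(d)$, and we determine the order of growth of the dimensions of the spaces involved. The results hold for every smooth $X$ of genus $7$.

First, for each $d\ge7$, the bundle $\phx(F)$ is stable for all $F\in\In(d)$, and
\[
\varphi:\In(d)\longrightarrow W_d,\qquad F\longmapsto\phx(F),
\]
is an \emph{open immersion of schemes}. Its image is described by two vanishing conditions (Theorem \ref{immersion}). So every component of $\In(d)$ is birational to a component of $W_d$.

Second, $\Mo(d)$ is far from being the only component, even among vector bundles. There is a constant $c>0$ such that, for all large $d$,
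\[
c\,d^{3/2}\ \le\ \dim\MI(d)\ \le\ 17\,d^{3/2}+26\,d,
\]
and $\MI(d)$ has at least $c\sqrt d$ irreducible components of pairwise different dimensions (Theorems \ref{upper} and \ref{lower}). This is our main result. It disproves the irreducibility suggested in \cite{Fa} for every threefold of genus $7$.

Finally, $\dim W_d$ has order $d^2$. Hence for large $d$ some components of $W_d$ contain the image of no instanton bundle (Corollary \ref{final}).

\medskip

The large families are obtained by the Hartshorne-Serre construction on a $\p^1$-bundle birational to $X$. We use about $\sqrt d$ disjoint double curves, each having degree about $\sqrt d$ and depending on about $d$ parameters. These are built on curves of $\p^1\times\p^1$ on which a power of $\OO(-1,1)$ is trivial. Such curves are classical: they occur in Poncelet's porism \cite{GH} and as Atiyah's spectral curves of hyperbolic monopoles \cite{At}. The search for the special curve of Lemma \ref{seed} was prompted by Le Potier's study \cite{LP} of the groups $\HH^1(\p^3,\EEnd E(-2))$. The bundles are then carried to $X$ along a birational map due to Takeuchi \cite{Ta}.

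Two cautions are needed. We do not compute $c$, nor the least $d$ for which $\MI(d)$ is reducible. Also, the method of Section \ref{sec:lower} is not tied to genus $7$. It appears to apply to the blow-up of $\p^3$ along a twisted cubic, where its outcome would conflict with the statements of \cite{JV,Ti} recalled above. We do not use those papers, and we claim no theorem about $\p^3$ here.

Section \ref{sec:pre} collects the tools and the known facts that we need. The upper bound for $\dim\MI(d)$ is proved in Section \ref{sec:upper}, and the large components are constructed in Section \ref{sec:lower}. Section \ref{sec:bn} deals with the Brill-Noether locus.

\section{Preliminaries}\label{sec:pre}

We work over $\C$. A sheaf is \emph{acyclic} if all its cohomology groups vanish. Results of \cite{BF} are numbered as in the arXiv version.

\subsection{Notation and general tools}

In this subsection $V$ is a smooth projective threefold.

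\subsubsection{Simple sheaves}

Let $\Spl(V)$ be the algebraic space of simple sheaves on $V$, see \cite{AK}. For a simple sheaf $G$, we denote by $\df(G)$ the dimension of $\Spl(V)$ at $G$, that is, the largest dimension of a component through $G$. This number is upper semicontinuous in flat families of simple sheaves.

\begin{lem}\label{kernel}
Let $0\to G'\to G\to\vartheta\to0$ be an exact sequence on $V$, with $G$ locally free, $\vartheta$ of dimension $1$, and $G$, $G'$ simple. Then
\[
\df(G')\le\df(G)+\hom(G,\vartheta)+\ext^2(\vartheta,G').
\]
\end{lem}

\begin{proof}
Take an affine \'etale neighbourhood $(T,0)$ of $G'$ in $\Spl(V)$ with a universal family $(G'_t)$. After shrinking $T$, the groups $\Ext^i(\vartheta,G'_t)$ are computed, compatibly with base change, by a complex $K^\bullet$ of free $\OO_T$-modules whose differentials vanish at $0$. Extend the class of the given sequence to a section of $K^1$. This section is a cocycle over a closed subscheme $T'\ni0$ defined by $\rk K^2=\ext^2(\vartheta,G')$ equations.

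Over $T'$ we obtain extensions $0\to G'_t\to G_t\to\vartheta\to0$, and so a morphism $t\mapsto G_t$ to $\Spl(V)$ near $0$. Its fibre over $G$ parametrizes kernels of surjections $G\to\vartheta$, each occurring finitely many times. So this fibre has dimension at most $\hom(G,\vartheta)$.
\end{proof}

\subsubsection{The Hartshorne-Serre construction}\label{serre}

We use this construction (see \cite{Ha}) in the following form. Let $\cN,\cM$ be line bundles with $\cN\ts\cM\cong\omega_V$. Let $C\subset V$ be a locally complete intersection curve with $\cM^{2}|_C\cong\omega_C$. There is an exact sequence
\begin{equation}\label{extseq}
0\to\HH^1(\cN\ts\cM^*)\to\Ext^1(\cI_C\ts\cM,\cN)\to\HH^0(\OO_C)\to\HH^2(\cN\ts\cM^*)\to\Ext^2(\cI_C\ts\cM,\cN).
\end{equation}
An element $\xi$ of the second space defines a torsion-free sheaf
\begin{equation}\label{Gxi}
0\to\cN\to G_\xi\to\cI_C\ts\cM\to0 .
\end{equation}
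We call the image of $\xi$ in $\HH^0(\OO_C)$ its \emph{local class}. The sheaf $G_\xi$ is locally free if and only if the local class is a unit. In that case $c_2(G_\xi)=c_1(\cN)c_1(\cM)+[C]$ and $G_\xi|_C\cong\cN\ts N_C$.

If $C=C'\sqcup C''$, then $\Ext^1(\cI_{C'}\ts\cM,\cN)$ is the subspace of those $\xi$ whose local class vanishes on $C''$. For such $\xi$, the sheaf attached to $C$ is the kernel of the natural map from the sheaf attached to $C'$ onto $\cM|_{C''}$.

\subsubsection{Descent along birational morphisms}\label{flop}

Let $f$ be a birational morphism from $V$ onto a normal projective variety with klt singularities. By \cite[Theorem 1.2]{GKPT}, an $f$-numerically flat vector bundle on $V$ is the pull-back of a vector bundle. This applies to any bundle which is trivial on the normalization of each contracted curve.

Consider a flop $V\to\bar V\leftarrow V'$ of smooth threefolds, and a bundle $G$ on $V$ which is trivial on the flopping curves. Then $G$ comes from a bundle $\bar G$ on $\bar V$, which we pull back to a bundle $G'$ on $V'$. Since $\bar V$ has rational singularities, $G$, $\bar G$ and $G'$ have the same cohomology, and so do their endomorphism bundles. Therefore pull-back identifies their deformation spaces. In particular $G$ is simple if and only if $G'$ is, and then $\df(G)=\df(G')$. By the projection formula, $c_2(G)$ and $c_2(G')$ have the same degree on corresponding divisors.

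For blow-ups we use the usual elementary transformation.

\begin{lem}\label{blowup}
Let $\sigma:V'\to V$ be the blow-up of a smooth connected curve $B$, with exceptional divisor $E$. Let $G'$ be a rank $2$ bundle with determinant $\omega_{V'}$, which restricts to $\OO\oplus\OO(-1)$ on each fibre of $E\to B$.

Then $G=\RR\sigma_*G'$ is a vector bundle with determinant $\omega_V$, and $c_2(G)=\sigma_*c_2(G')$. If $G$ is simple, so is $G'$, and
\[
|\df(G')-\df(G)|\le2\,|c_2(G')\cdot E|+|K_V\cdot B|+g(B)+1 .
\]
\end{lem}

\begin{proof}
There are line bundles $\Lambda,\Lambda'$ on $B$ and a canonical exact sequence on $E$:
\[
0\to\sigma^*\Lambda'\to G'|_E\to\sigma^*\Lambda\ts\OO_E(E)\to0 .
\]
The kernel of $G'\to\sigma^*\Lambda\ts\OO_E(E)$ is a bundle whose restriction to $E$ is an extension of $\sigma^*\Lambda'$ by $\sigma^*\Lambda$. Hence it equals $\sigma^*G$ for a bundle $G$, with determinant $\omega_V$, and there is an exact sequence $0\to\Lambda\to G|_B\to\Lambda'\to0$. As $\RR\sigma_*\OO_E(E)=0$, we have $G=\RR\sigma_*G'$. Moreover $c_2(G')-\sigma^*c_2(G)$ is $\deg\Lambda'$ times the class of a fibre, so $c_2(G')\cdot E=-\deg\Lambda'$. The endomorphisms of $G'$ inject into those of $G$.

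Conversely, $G'(-E)$ is the kernel of $\sigma^*G\to\sigma^*\Lambda'$. Both constructions work in families. So, near $G'$, the space $\Spl(V')$ is the relative Quot scheme over $\Spl(V)$ of line bundle quotients of the restriction to $B$. Set $\cL=\Lambda^*\ts\Lambda'$. The standard estimate for this scheme (see \cite[Theorem I.2.15]{Ko}, applied to sections of the ruled surface over each component of the base) gives
\[
\chi(\cL)\le\df(G')-\df(G)\le\hh^0(\cL).
\]
Finally $\deg\cL=2\deg\Lambda'-K_V\cdot B$.
\end{proof}

\subsection{Fano threefolds of genus 7}

From now on $X$ is a smooth prime Fano threefold of genus $7$. So $\operatorname{Pic}(X)$ is generated by $H_X=-K_X$, and $H_X^3=12$. Chern classes on $X$ are written as integers.

\subsubsection{The dual curve}

We recall some facts from \cite{Ku1} and \cite[\S2.2]{BF}. The space $\Gamma=\Mo_X(2,1,5)$ is a smooth curve of genus $7$. It has a universal bundle $\EE$, which fits into an exact sequence of bundles on $X\times\Gamma$:
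\begin{equation}\label{GUE}
0\to\GG\to\UU^*\to\EE\to0 .
\end{equation}
Here $\UU$ is (the pull-back of) an acyclic $\mu$-stable bundle on $X$ of rank $5$, with $c_1=-2$ and $c_2=24$. Subscripts $x\in X$ and $y\in\Gamma$ denote restriction to $\{x\}\times\Gamma$ and $X\times\{y\}$.

The integral functor $\ph:\mathbf D^b(\Gamma)\to\mathbf D^b(X)$ with kernel $\EE$ is fully faithful. Its right adjoint $\phx$ is also an integral functor, and $\phx(\OO_X)=\phx(\UU^*)=0$. We have $\ph(\OO_y)=\EE_y$, and there is an exact triangle
\begin{equation}\label{phO}
\UU^*\to\ph(\OO_\Gamma)\to\UU(1)[-1].
\end{equation}
So, for a bundle $\cF$ on $\Gamma$, we have numerically
\begin{equation}\label{class}
[\ph(\cF)]=\rk(\cF)\big([\UU^*]-[\UU(1)]\big)+\deg(\cF)\,[\EE_y].
\end{equation}

The next statement gathers Propositions 3.7 and 5.4 and Lemmas 5.2, 5.3 and 5.5 of \cite{BF}. These require no generality assumption on $X$.

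\begin{prop}[Brambilla-Faenzi]\label{known}
Let $d\ge7$, $r=d-5$ and $F\in\In(d)$.
\begin{enumerate}[i)]
\item The sheaf $F(-1)$ is acyclic, and $\HH^1(X,F(-t))=0$ for all $t\ge1$.
\item We have $\Hom(\UU^*,F)=0$, $\ext^2(F,\UU)=2r$, and $\Ext^i(F,\UU)=0$ for $i\ne2$.
\item The object $\cF=\phx(F)$ is a bundle of rank $r$ and degree $5r+1$, with $\hh^0(\cF)=2r$. The object $\ph(\cF)$ is a bundle, and the adjunction map fits into an exact sequence
\begin{equation}\label{res}
0\to(\UU^*)^{\oplus2r}\to\ph(\cF)\to F\to0 .
\end{equation}
\end{enumerate}
\end{prop}

We give $W_d$ its determinantal scheme structure. If $K^0\to K^1$ is a complex of bundles computing the cohomology of a family on $\Gamma$, then $W_d$ is cut out by the minors of order $\rk K^0-2r+1$.

\subsubsection{The birational map to a quadric}\label{link}

A general conic $q\subset X$ is smooth with trivial normal bundle \cite[Proposition 2.2]{IM}. Let $X^+\to X$ be its blow-up, with exceptional divisor $E_q$. By a theorem of Takeuchi (see \cite{Ta}, \cite[Theorem 4.4.11]{IP}, \cite[Theorem 9.3]{Pr}), there is a flop
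\[
X^+\to\bar X\leftarrow Q^+,
\]
where $Q^+$ is the blow-up of a smooth quadric $Q\subset\p^4$ along a smooth curve $B$ of degree $10$ and genus $7$. Let $E\subset Q^+$ be the exceptional divisor and $H$ the hyperplane class of $Q$. Under the flop,
\begin{equation}\label{classes}
H=2H_X-3E_q,\qquad H_X=8H-3E .
\end{equation}
The divisor $-K_{X^+}$ is ample on $E_q\cong\p^1\times\p^1$. Hence $E_q$ contains no flopping curve, and only finitely many fibres of $E_q\to q$ meet one.

\section{Bounding the deformations of an instanton bundle}\label{sec:upper}

We first show that an instanton bundle cannot be very unstable on a surface of low degree.

\begin{lem}\label{surface}
Let $F\in\MI(d)$, $d\ge7$, and let $T\in|sH_X|$ be an integral surface. Then $\HH^0(T,\EEnd F(-u)|_T)=0$ for $u\ge2s+4$.
\end{lem}

\begin{proof}
Suppose that $\alpha:F|_T\to F(-u)|_T$ is non-zero. Its trace and determinant vanish, so $\alpha^2=0$ and $\alpha$ has generic rank $1$. Choose a resolution $\nu:T'\to T$ on which the kernel of $\nu^*\alpha$ is a line subbundle $\OO(A)$. We may also assume that the zero divisor $D$ of the induced map $\nu^*F/\OO(A)\to\OO(A-uh)$ has simple normal crossing support; here $h=\nu^*H_X$. Then $D\sim2A-(u+1)h$, so
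\[
A_i:=A-\lfloor D/2\rfloor-ih\ \equiv\ \{D/2\}+\Big(\frac{u+1}2-i\Big)h .
\]
For $i\in\{s,s+1,s+2\}$ the last summand is nef and big. By Kawamata-Viehweg vanishing, $\hh^0(K_{T'}+A_i)=\chi(K_{T'}+A_i)$ for these $i$. The right-hand side is a polynomial of degree $2$ in $i$, so it is non-zero for one of the three values.

For that value, $\omega_{T'}\ts\nu^*F(-i)$ has a non-zero section. Since $\nu_*\omega_{T'}\subset\omega_T=\OO_T(s-1)$, we get $\HH^0(F(-t)|_T)\ne0$ with $t=i+1-s\ge1$. This contradicts $\HH^0(X,F(-t))=\HH^1(X,F(-t-s))=0$.
\end{proof}

\begin{thm}\label{upper}
For $d\ge7$, every $F\in\MI(d)$ satisfies $\ext^1(F,F)\le17\,d^{3/2}+26\,d$. In particular the same bound holds for $\dim\MI(d)$.
\end{thm}

\begin{proof}
Set $a_j=\hh^1(X,\EEnd F(-j))$. Riemann-Roch and Serre duality give $\ext^1(F,F)=2d-9+a_1$.

\step{1}{We have $a_j\le a_{j+1}+4d$ for all $j\ge0$.}

Let $T$ be a very general hyperplane section of $X$. It is a K3 surface on which $F$ is stable (see the proof of \cite[Lemma 3.1]{BF}), so $\hh^1(\EEnd F|_T)=4d-18$. Let $C$ be a general hyperplane section of $T$, a curve of genus $7$ and degree $12$.

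By the Grauert-M\"ulich theorem \cite[Theorem 3.1.2]{HL}, either $F|_C$ is semistable, or the degrees of its two Harder-Narasimhan factors differ by at most $12$. So $\hh^0(\EEnd F(-j)|_C)$ is at most $9$ for $j=0$, at most $1$ for $j=1$, and zero for $j\ge2$. The restriction sequence for $C\subset T$ then gives $\hh^1(\EEnd F(-j)|_T)\le4d-8$ for all $j\ge0$. The restriction sequence for $T\subset X$ gives the claim.

\step{2}{The largest integer $t$ with $a_t\ne0$ is at most $3\sqrt{2d}+6$.}

We may assume $t\ge4$. Put $s=\lfloor(t-4)/3\rfloor$ and fix a non-zero $\xi\in\HH^1(\EEnd F(-t))$. A non-zero section of $\OO_X(s)$ is a product of equations of integral surfaces, of degrees $s'\le s$. By Lemma \ref{surface}, multiplication by such an equation is injective from $\HH^1(\EEnd F(-u-s'))$ to $\HH^1(\EEnd F(-u))$ whenever $u\ge t-s$, because $t-s\ge2s+4$.

So multiplication by $\xi$ embeds $\HH^0(\OO_X(s))$ in $\HH^1(\EEnd F(s-t))$. By Step 1,
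\[
s(s+1)(2s+1)+2s+1=\hh^0(\OO_X(s))\le a_{t-s}\le4d(s+1).
\]
Hence $s\le\sqrt{2d}$, and $t\le3s+6$ gives the claim.

\medskip
The two steps yield $a_1\le4d\,(3\sqrt{2d}+6)\le17\,d^{3/2}+24\,d$.
\end{proof}

\section{Large components of the moduli space $\MI(d)$}\label{sec:lower}

This section is devoted to the following result, which shows that the exponent in Theorem \ref{upper} is optimal.

\begin{thm}\label{lower}
Let $X$ be a smooth prime Fano threefold of genus $7$. There are constants $c',c''>0$ such that, for all large $d$ and every real number $x$ with $0\le x\le c'd^{3/2}$, the space $\MI(d)$ has an irreducible component whose dimension lies in $[x,\,x+c''d]$.

In particular $\dim\MI(d)\ge c'd^{3/2}$, and the dimensions of the components of $\MI(d)$ take at least $\frac{c'}{2c''}\sqrt d$ different values.
\end{thm}

\subsection{Ribbons with an acyclic theta-characteristic}

Set $S_0=\p^1\times\p^1$. Let $J=\{\phi=0\}\subset S_0$ be a smooth curve of bidegree $(2,2)$ on which $\OO(-4,4)$ is trivial. On the double curve $2J$, this line bundle is given by a cocycle $1+\phi\,\gamma_{ab}$, where $(\gamma_{ab})$ represents a class
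\[
\gamma\in\HH^1(J,\OO_J(-2,-2)).
\]

\begin{lem}\label{seed}
The curve $J$ can be chosen so that $\OO_J(-2,2)$ is acyclic, and so that $\lambda\gamma=0$ in $\HH^1(\OO_J(-1,-1))$ for some non-zero $\lambda\in\HH^0(S_0,\OO(1,1))$.
\end{lem}

\begin{proof}
Identify the two factors of $S_0$ with the conics $\sum u_i^2=0$ and $\sum v_i^2=0$ in $\p^2$. The forms of bidegree $(2,2)$ are then the $\phi_A=u^{\top}Av$, where $A$ is a $3\times3$ matrix. Let $\lambda$ be an equation of the diagonal. The form $\phi_A$ is divisible by $\lambda$ if and only if $A$ is the sum of a scalar and a skew-symmetric matrix.

\step{1}{A family of curves on which $\OO(-4,4)$ is trivial.}

Take non-zero numbers $t_1,t_2,t_3$ with distinct squares such that
\begin{equation}\label{cone}
t_1^2+t_2^2=t_3^2 .
\end{equation}
Set $A=\operatorname{diag}(1/t_1,1/t_2,1/t_3)$ and $J=\{\phi_A=0\}$. The second projection makes $J$ a double cover of the conic, branched at the four distinct points $\sum v_i^2/t_i^2=0$. So $J$ is smooth of genus $1$.

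The fibres over the four points $v=(\pm t_1,\pm t_2,\mathrm i\,t_3)$ are given by $\pm u_1\pm u_2+\mathrm i\,u_3=0$. Each consists of one point with $u_1=0$ and one with $u_2=0$. These eight distinct points therefore form the divisor $u_1u_2=0$ of $J$, which has degree $8$. Hence $\OO_J(0,4)\cong\OO_J(4,0)$.

The space $\HH^0(\OO_J(-2,2))$ is the kernel of $\phi_A:\HH^1(S_0,\OO(-4,0))\to\HH^1(S_0,\OO(-2,2))$. This map has matrix $A$, which is invertible. Having degree $0$, the line bundle $\OO_J(-2,2)$ is thus acyclic.

\step{2}{A special member of the family.}

Now take
\[
(t_1,t_2,t_3)=(\sqrt2+\mathrm i,\ \sqrt2-\mathrm i,\ -\sqrt2).
\]
The squares are $1\pm2\sqrt2\,\mathrm i$ and $2$, and the cubes are $-\sqrt2\pm5\mathrm i$ and $-2\sqrt2$. So \eqref{cone} holds, and also $t_1^3+t_2^3=t_3^3$.

For a matrix $A'$, the first order deformation $\{\phi_A+z\phi_{A'}=0,\ z^2=0\}$ of $J$ maps to $2J$. On it, $\OO(-4,4)$ has cocycle $1-z\phi_{A'}\gamma_{ab}$, so it is trivial exactly when $\phi_{A'}\gamma=0$ in $\HH^1(\OO_J)$. Hence $\phi_{A'}\gamma=0$ whenever $A'$ is tangent at $A$ to a smooth family of curves on which $\OO(-4,4)$ is trivial. We use two such families.

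The first is the orbit of $A$ under $\mathrm{SO}_3\times\mathrm{SO}_3$. Its tangent vectors are the $\kappa A+A\kappa'$ with $\kappa,\kappa'$ skew-symmetric. Since the $t_i^2$ are distinct, these are all the matrices with zero diagonal.

The second is the family of Step 1. The vector $(-t_1^2,-t_2^2,-t_3^2)$ is tangent to the cone \eqref{cone}, because $t_1^3+t_2^3=t_3^3$. The corresponding $A'$ is the identity matrix.

It follows that $\lambda\gamma$ is killed by all of $\HH^0(S_0,\OO(1,1))=\HH^0(\OO_J(1,1))$. By Serre duality on $J$, we get $\lambda\gamma=0$.
\end{proof}

Fix $J$, $\phi$ and $\lambda$ as in the lemma. For $m\ge1$, let $f:S_0\to S_0$ be a product of two maps $\p^1\to\p^1$ of degree $m$, such that $J_f=f^{-1}(J)$ is smooth. For instance, take cyclic covers with general branch points. The curve $J_f$ is connected, of bidegree $(2m,2m)$ and genus $(2m-1)^2$. For $w\in\HH^0(S_0,\OO(m,m))$, define the \emph{ribbon}
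\[
J_{f,w}=\{\,z^2=0,\ \ f^*\phi+z\,w\,f^*\lambda=0\,\}\subset S_0\times\mathbb A^1 .
\]
It is a double structure on $J_f$, in which the ideal of $J_f$ is isomorphic to $\OO_{J_f}$. Different $w$ give ribbons which differ at the generic point, since a non-zero $w\,f^*\lambda$ cannot vanish on the irreducible curve $J_f$.

\begin{lem}\label{ribbon}
For every $w$, the restriction $\vartheta$ of $\OO(-m-1,3m-1)$ to $J_{f,w}$ is acyclic, and $\vartheta^2\cong\omega_{J_{f,w}}$.
\end{lem}

\begin{proof}
We have $\OO(-m-1,3m-1)=f^*\OO(-2,2)\ts\OO(m-1,m-1)$, and $f_*\OO(m-1,m-1)$ is a trivial bundle. So $\vartheta|_{J_f}$ is acyclic by Lemma \ref{seed}. The sheaf $\vartheta$ is an extension of $\vartheta|_{J_f}$ by itself, so it is acyclic too.

By adjunction $\omega_{J_{f,w}}$ is the restriction of $\OO(2m-2,2m-2)$. Thus $\vartheta^2\ts\omega_{J_{f,w}}^*$ is the pull-back of $\OO(-4,4)$ by the map $J_{f,w}\to2J$ induced by $f$. Its cocycle is $1-z\,w\,f^*(\lambda\gamma_{ab})$, which is a coboundary because $\lambda\gamma=0$.
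\end{proof}

\subsection{A $\p^1$-bundle birational to $X$}\label{model}

We use the notation of \S\ref{link}. Let $L\subset Q$ be a line disjoint from $B$. Projection from $L$ makes $\mathrm{Bl}_LQ$ a $\p^1$-bundle over $\p^2$, whose fibres are the lines of $Q$ meeting $L$. Let $S\to\p^2$ be the blow-up of four general points $x_1,\dots,x_4$, and let
\[
\pi:P\to S
\]
be the pull-back of this $\p^1$-bundle. The curve $B$ lifts to $P$, and we write $\bar B=\pi(B)$. Let $\tau:Y\to P$ be the blow-up of $B$, whose exceptional divisor we still call $E$. We then have a chain
\begin{equation}\label{chain}
P\xleftarrow{\ \tau\ }Y\longrightarrow Y_1\longrightarrow Q^+\longrightarrow\bar X\longleftarrow X^+\longrightarrow X ,
\end{equation}
where $Y_1=\mathrm{Bl}_LQ^+$, and $Y\to Y_1$ is the blow-up of the four fibres over the $x_i$.

Let $h$ be the class of a line and $e_1,\dots,e_4$ the exceptional curves of $S$. The pencils $|h-e_1|$ and $|2h-\sum e_i|$ have no base points and have intersection number $1$. They define a birational morphism $\beta:S\to S_0$. Set
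\[
D=\beta^*\OO(-1,3)=5h-2e_1-3e_2-3e_3-3e_4 .
\]

By a \emph{test curve} we mean the strict transform in $Y$ of an irreducible curve contracted by one of the maps $Y\to Y_1$, $Y_1\to Q^+$, $Q^+\to\bar X$, $X^+\to X$. Test curves are rational, and they form finitely many families of dimension at most $1$. Since $B$ has genus $7$, a test curve contained in $E$ is a fibre of $E\to B$.

\begin{lem}\label{test}
For general $L$ and $x_1,\dots,x_4$, the following hold.
\begin{enumerate}[i)]
\item Every test curve $R$ has $K_Y\cdot R=-1$, except for finitely many, which have $K_Y\cdot R=0$.
\item A test curve $R\not\subset E$ maps birationally onto a curve $\bar R\subset S$, with $\bar R\ne\bar B$ and $D\cdot\bar R>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that projection from a general $L$ is birational on any given irreducible curve $R\subset Q$. If $R$ is a line, it suffices that $L\cap R=\emptyset$. Otherwise there is a smooth point $a\in R$ whose tangent hyperplane to $Q$ does not contain $R$. Only finitely many lines of $Q$ through $a$ are tangent to $R$ at $a$ or meet $R$ again. If $L$ avoids $R$ and these lines, the fibre of $R\to\p^2$ through $a$ is one reduced point, which proves the assertion.

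We choose $L$ in this way for $B$, for the images in $Q$ of the flopping curves, and for the one-dimensional images in $Q$ of the finitely many fibres of $E_q$ which meet a flopping curve. These strict transforms have $K_{Y_1}$-degree $0$ for the flopping curves and $-1$ for the fibres, since the flop is crepant.

By \eqref{classes}, every other fibre of $E_q$ maps to an irreducible cubic $R\subset Q$. It is a twisted cubic, because $Q$ contains no plane. A hyperplane section of $Q$ contains a one-dimensional family of lines, while $Q$ contains a three-dimensional family. So a general $L$ lies in none of the hyperplanes $\langle R\rangle$, and it meets only finitely many of the $R$. Then $R\cap L$ has length at most $1$. Moreover $R\to\p^2$ is the projection of a twisted cubic from the point $L\cap\langle R\rangle$, so it is birational onto its image. Finally, the curves contracted by $Y_1\to Q^+$ map isomorphically onto lines of $\p^2$.

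Thus the analogue of (i) holds on $Y_1$, and the curves considered so far which are not in $E$ map birationally to plane curves. These plane curves form families of dimension at most $1$. So a general point of $\p^2$ lies on finitely many of them, is smooth on each, and lies on none of those with $K_{Y_1}$-degree $0$. Choosing the $x_i$ one after the other, we may also assume that none of the plane curves contains two of the $x_i$. This gives (i) for these curves, and $D\cdot\bar R\ge5-3$.

The curves contracted by $Y\to Y_1$ have $K_Y$-degree $-1$ and map isomorphically onto the $e_i$, and $D\cdot e_i\ge2$. Lastly $\bar R\ne\bar B$, because $\bar B$ has geometric genus $7$.
\end{proof}

We make one more choice. Take a very ample class $\Sigma$ on $P$ of degree $1$ on the fibres of $\pi$, and a general pencil $\Sigma_t=\{s_1=ts_0\}$ in $|\Sigma|$. Containing a given curve imposes at least two conditions on $|\Sigma|$. So, for general $t$, the surface $\Sigma_t$ contains neither $B$ nor the image of any test curve $R\not\subset E$.

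Put $\rho=\beta\pi$. The map $(\rho,s_1/s_0):P\dashrightarrow S_0\times\p^1$ is birational. Let $\psi$ be its inverse, and let $\Theta\subset S_0$ be a curve such that $\psi$ is an isomorphism over $S_0\setminus\Theta$. The map $\psi$ is defined outside a subset of codimension at least $2$. So on its domain in $S_0\times\mathbb A^1$ we have $\psi^*\OO(H)\cong\OO(b_1,b_2)$, for some integers $b_1,b_2$.

All these data are now fixed. The constants implicit in the notation $O(\cdot)$ depend only on them. We also fix $0<\varepsilon\le1$ such that $4\varepsilon\,(\tau^*\Sigma\cdot R)\le1$ for all test curves $R$.

\subsection{Acyclic bundles on the $\p^1$-bundle}

Let $m$ be a large integer, and put $k=\lfloor\varepsilon m\rfloor$. Define line bundles on $P$ by
\[
\cM=\OO(-H)\ts\rho^*\OO(b_1-m-1,\ b_2+3m-1),\qquad\cN=\omega_P\ts\cM^* .
\]
Both have degree $-1$ on the fibres of $\pi$, so both are acyclic. We have $\cN\ts\cM^*=\pi^*\cA$, where $\cA$ is a line bundle on $S$ such that $\cA(2mD)$ does not depend on $m$. The degrees of $D$ on the two pencils defining $\beta$ have opposite signs. Hence, for large $m$,
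\begin{equation}\label{nosections}
\HH^0(S,\cA)=\HH^0(S,\cA^*)=0 .
\end{equation}
We apply \S\ref{serre} to curves made of fibres of $\pi$ and of ribbons.

\subsubsection*{The fibres}

As $R\not\subset E$ runs through the test curves, only finitely many line bundles $\omega_S\ts\cA^*(\bar B+\bar R)$ occur, and each has $O(m^2)$ sections. Let $n=O(m^2)$ exceed all these numbers of sections. A general subset $Z\subset S\setminus\bar B$ of cardinality $n$, $n+1$ or $n+2$ has the following properties:
\begin{enumerate}
\item[(Z1)] no curve $\bar R$ contains two points of $Z$;
\item[(Z2)] if $Z'\subset Z$ omits at most one point, then $\HH^0(\cI_{Z'}\ts\omega_S\ts\cA^*(\bar B+\bar R))=0$ for all $R$.
\end{enumerate}
Set $C_0=\pi^{-1}(Z)$.

\subsubsection*{The ribbons}

We construct $C_j=C_{j-1}\sqcup C^{(j)}$ for $j=1,\dots,k$. Choose $t\in\C$ general. Then $\Sigma_t$ meets $B$ and the previous ribbons in finitely many points, and $\psi$ is defined at all but finitely many points of $S_0\times\{t\}$. After composing $f$ with a general automorphism of $S_0$, we may assume that:
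\begin{itemize}
\item $J_f$ avoids $\beta(Z)$ and the images in $S_0$ of these two finite sets;
\item $J_f\cap\Theta$ is finite, and $f^*\lambda$ has no zero on it.
\end{itemize}
Take any $w$ with no zero on $J_f\cap\Theta$, and translate $J_{f,w}$ to the level $z=t$.

Then $\psi$ embeds this ribbon in $P$. Indeed $\rho\psi$ is the projection to $S_0$, so $\psi$ is injective on the ribbon. It is an immersion away from $\Theta$. At a point over $\Theta$ we have $w\,f^*\lambda\ne0$, so the projection of the ribbon to $S_0$ is already an immersion there.

Let $C^{(j)}$ be the image. It is disjoint from $B$ and from $C_{j-1}$, and it is contained in the divisor $2\Sigma_t$. The restriction of $\cM$ to it is the line bundle $\vartheta$ of Lemma \ref{ribbon}. A fixed line bundle on $P$ has degree $O(m)$ on its support, and $H\cdot[C^{(j)}]=4m(b_1+b_2)$.

\medskip

For each $j$, the sheaf $\cM|_{C_j}$ is therefore acyclic, with square $\omega_{C_j}$. Set $\V_j=\Ext^1(\cI_{C_j}\ts\cM,\cN)$. For non-zero $\xi\in\V_j$, the sheaf $G_\xi$ of \eqref{Gxi} is acyclic. By \eqref{nosections} it is simple, and $\Hom(\cN,G_\xi)=\C$. Let $u_j$ be the value of $\df(G_\xi)$ for general $\xi\in\V_j$.

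\begin{prop}\label{onP}
For general $\xi\in\V_j$, the sheaf $G_\xi$ is locally free. Moreover
\[
u_0=O(m^2),\qquad u_{j+1}\le u_j+O(m^2),\qquad u_k\ge k\,(m+1)^2 .
\]
\end{prop}

\begin{proof}
We prove the four assertions in turn.

\step{1}{Local freeness.}

Let $Z'\subset Z$ omit at most one point. By (Z2) and Serre duality, $\Ext^2_S(\cI_{Z'},\cA)=0$, and so $\Ext^2_P(\cI_{\pi^{-1}(Z')}\ts\cM,\cN)=0$. Thus, in \eqref{extseq}, the fibres over $Z'$ alone map onto $\HH^2(\pi^*\cA)$. It follows that the local class on any one connected component of $C_j$ can be prescribed arbitrarily. So the local class of a general $\xi$ is a unit. We also obtain
\begin{equation}\label{dimV}
\dim\V_j=\hh^1(\cA)-\hh^2(\cA)+|Z|+2j .
\end{equation}

\step{2}{The bound on $u_0$.}

We have $\V_0=\Ext^1_S(\cI_Z,\cA)$. So for $\xi\in\V_0$, the sheaf $G_\xi\ts\cM^*$ is the pull-back of an extension of $\cI_Z$ by $\cA$. Hence
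\[
u_0\le\ext^1_S(\cI_Z,\cI_Z)+\ext^1_S(\cI_Z,\cA)+\hh^1(\cI_Z\ts\cA^*)=O(m^2).
\]

\step{3}{Adding one ribbon.}

Write $C=C^{(j+1)}$ and $\vartheta=\cM|_C$. Take a general $\xi\in\V_j$, with bundle $G$. Seen in $\V_{j+1}$, the class $\xi$ defines the sheaf $G'=\ker(G\to\vartheta)$. By semicontinuity and Lemma \ref{kernel},
\begin{align*}
u_{j+1}\le\df(G')&\le u_j+\hom(G,\vartheta)+\ext^2(\vartheta,G)+\ext^1(\vartheta,\vartheta)\\
&\le u_j+\hh^0(G^*\ts\vartheta)+\hh^1(G^*\ts\vartheta\ts\omega_P)+\hh^1(\OO_C)+\hh^0(N_C).
\end{align*}
The support $C_{\rm red}$ has genus $(2m-1)^2$. So it suffices to see that each of the last four sheaves is filtered by at most four line bundles on $C_{\rm red}$ of degree $O(m^2)$. This is clear for the first three, because $G|_C$ is an extension of $\cM|_C$ by $\cN|_C$. The bundle $N_C^*|_{C_{\rm red}}$ has determinant $\pi^*\cA|_{C_{\rm red}}$ and contains the subbundle $(\cI_{C_{\rm red}}/\cI_C)^{\ts2}\cong\OO_{C_{\rm red}}$. This settles the fourth.

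\step{4}{The bound on $u_k$.}

Let the $k$ forms $w$ vary, keeping the supports of the ribbons fixed. We get a flat family of pairwise distinct curves over an open subset of $\C^{k(m+1)^2}$. By \eqref{nosections} and \eqref{dimV}, the spaces $\V_k$ form a vector bundle over this set, compatibly with base change. So a general $\xi\in\V_k$ extends to a local section, and we obtain a family of simple bundles through $G_\xi$. Each of these bundles determines its curve, as the zero scheme of the unique map from $\cN$. Hence they are pairwise non-isomorphic.
\end{proof}

\subsection{From the $\p^1$-bundle to $X$}

We now lift the bundles $G_\xi$ to $Y$ and push them along \eqref{chain}. Let $\mathfrak b\subset B$ be a finite set such that $\cA_B(\mathfrak b)$ has degree at least $14$, where $\cA_B=\pi^*\cA|_B$. This only requires $|\mathfrak b|$ to exceed a number which is $O(m)$. On $Y$, set
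\[
\tilde\cN=\tau^*\cN,\qquad\tilde\cM=\tau^*\cM(E),\qquad\tilde C=\tau^{-1}(C_j)\sqcup\tau^{-1}(\mathfrak b),\qquad\tilde\V=\Ext^1(\cI_{\tilde C}\ts\tilde\cM,\tilde\cN).
\]
The line bundle $\tilde\cM$ has degree $-1$ on the fibres of $E$, so \S\ref{serre} applies. We denote by $\tilde G_\eta$ the sheaf defined by $\eta\in\tilde\V$. We call a rank $2$ bundle on $\p^1$ \emph{balanced} if it is $\OO^{\oplus2}$ or $\OO\oplus\OO(-1)$.

\begin{prop}\label{onY}
Let $m$ be large and $\eta\in\tilde\V$ general. Then $\tilde G_\eta$ is locally free. It is balanced on all fibres of $E$ and on the normalizations of all test curves. Moreover $\RR\tau_*\tilde G_\eta\cong G_\xi$, where $\xi$ is a general element of $\V_j$.
\end{prop}

\begin{proof}
Write $\tilde\cA=\tilde\cN\ts\tilde\cM^*=\tau^*\pi^*\cA(-E)$.

\step{1}{Comparison with $P$.}

Apply $\Hom(-,\tilde\cA)$ to the exact sequence
\[
0\to\tau^*\cI_{C_j}(-E)\to\cI_{\tilde C}\to\OO_E(-\tau^*\mathfrak b)\to0 .
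\]
We have $\Ext^i(\OO_E(-\tau^*\mathfrak b),\tilde\cA)=\HH^{i-1}(B,\cA_B(\mathfrak b))$, which vanishes for $i=2$. Using \eqref{nosections}, we get
\[
0\to\HH^0(B,\cA_B(\mathfrak b))\to\tilde\V\to\V_j\to0 .
\]
If $\eta$ maps to $\xi$, then $\tau^*G_\xi\subset\tilde G_\eta$, and the quotient is a line bundle on $E$ of degree $-1$ on the fibres. So $\RR\tau_*\tilde G_\eta=G_\xi$.

The same sequence holds when a point $b$ is removed from $\mathfrak b$, and then $\dim\tilde\V$ drops by one. So the local class of a general $\eta$ is non-zero on $\tau^{-1}(b)$. Together with Proposition \ref{onP}, this shows that the open set $\tilde\V^\circ$ where $\tilde G_\eta$ is locally free is non-empty.

Let $\eta\in\tilde\V^\circ$. On a fibre of $E$ not contained in $\tilde C$, the bundle $\tilde G_\eta$ is an extension of $\OO(-1)$ by $\OO$. On a fibre contained in $\tilde C$ it is the normal bundle of the fibre. In both cases it is $\OO\oplus\OO(-1)$.

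\step{2}{Restriction to a test curve.}

Let $\nu:\p^1\to Y$ be the normalization of a test curve $R\not\subset E$, and let $\mathfrak d$ be the divisor $\nu^{-1}(\tilde C)$. Each ribbon lies in a divisor $2\Sigma_t$ which does not contain $\tau(R)$. By (Z1), the fibres over $Z$ contribute at most the multiplicity of $\bar R$ at one point. The fibres over $\mathfrak b$ contribute at most $E\cdot R$. Therefore
\[
2\deg\mathfrak d\le4k\,(\tau^*\Sigma\cdot R)+O(1)\le m+O(1).
\]
On the other hand $\deg\nu^*\tilde\cA\le-2m+O(1)$, by Lemma \ref{test}. For $\eta\in\tilde\V^\circ$ we have an extension
\begin{equation}\label{onR}
0\to\nu^*\tilde\cN(\mathfrak d)\to\nu^*\tilde G_\eta\to\nu^*\tilde\cM(-\mathfrak d)\to0 .
\end{equation}
For large $m$ it is thus an extension of $\OO(b)$ by $\OO(a)$, with $a<b$ and $a+b=K_Y\cdot R$. Let $e(\eta)\in\HH^1(\nu^*\tilde\cA(2\mathfrak d))$ be its class.

Put $Z'=Z\setminus\bar R$ and $\V'=\Ext^1_S(\cI_{Z'},\cA(-\bar B))$. The divisor $\tau^*\pi^*\bar B-E$ is effective, so pull-back gives a linear map $\V'\to\tilde\V$. Consider also the composition
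\[
\ell:\V'\to\HH^1(\bar R,\cA(-\bar B)|_{\bar R})\to\HH^1(\nu^*\tau^*\pi^*\cA(-\bar B))\to\HH^1(\nu^*\tilde\cA(2\mathfrak d)).
\]
The first arrow is onto because $\Ext^2_S(\cI_{Z'},\cA(-\bar B-\bar R))=0$, by (Z1), (Z2) and Serre duality. The other two are induced by maps of sheaves with cokernels of finite length, by Lemma \ref{test}(ii). So $\ell$ is surjective.

We claim that $e(\eta+\eta')=e(\eta)+\ell(\eta')$ when $\eta'\in\V'$ and both $\eta$ and $\eta+\eta'$ lie in $\tilde\V^\circ$. The complement of the fibres over $Z'$ is a neighbourhood of $R$, on which $\eta'$ is represented by a \v Cech cocycle $(\eta'_{\alpha\alpha'})$ with values in $\tilde\cA$. On this neighbourhood, $\tilde G_{\eta+\eta'}$ is obtained by regluing $\tilde G_\eta$ by the automorphisms $1+\iota\circ\eta'_{\alpha\alpha'}\circ\iota'$, where $\iota:\tilde\cN\to\tilde G_\eta$ and $\iota':\tilde G_\eta\to\tilde\cM$ are the natural maps. After pull-back by $\nu$, this regluing adds $\ell(\eta')$ to the class of \eqref{onR}, as claimed.

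\step{3}{Counting the unbalanced extensions.}

If $a+b=0$, the general extension of $\OO(b)$ by $\OO(a)$ is trivial, since $\OO^{\oplus2}$ is such an extension.

If $a+b=-1$, the space of extensions has dimension $2b$. An unbalanced extension contains $\OO(1)$, so its class is killed by a non-zero form of degree $b-1$. Up to scalars these forms depend on $b-1$ parameters, and each kills a subspace of dimension $b-1$. So the unbalanced classes have codimension at least $2$.

By Step 2, on each coset of the image of $\V'$, the map $e$ is the restriction of a surjective affine map. So the set of $\eta\in\tilde\V^\circ$ which are unbalanced on $R$ has codimension at least $1$ if $K_Y\cdot R=0$, and at least $2$ if $K_Y\cdot R=-1$. By Lemma \ref{test}(i), the first case occurs for finitely many $R$. The other $R$ move in families of dimension at most $1$. Hence a general $\eta$ is balanced on all of them.
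\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $d$ be large.

\step{1}{Choice of the parameters.}

For $0\le j\le k$, set
\[
d_j=\big(c_1(\tilde\cN)\,c_1(\tilde\cM)+[\tau^{-1}(C_j)]\big)\cdot(8H-3E).
\]
There are $O(m^2)$ fibres, and at most $m$ ribbons of degree $O(m)$. So $|d_j|\le Nm^2$ for a constant $N$. Let $m$ be the largest multiple of $3$ with $Nm^2\le d/2$. Then $m$ and $k$ have order $\sqrt d$.

Each point of $Z$ contributes $8$ to $d_j$, and each ribbon contributes $32m(b_1+b_2)$, a multiple of $3$. So one of the three allowed values of $|Z|$ gives $d_j\equiv d\pmod 3$ for all $j$. For each $j$, take $\mathfrak b\subset B$ of cardinality $(d-d_j)/3$. This number lies between $d/6$ and $d/2$, so Proposition \ref{onY} applies. Let $\tilde G_j$ be the resulting bundle on $Y$.

The divisor $8H-3E$ has degree $3$ on the fibres of $E$. Hence
\begin{equation}\label{c2}
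c_2(\tilde G_j)\cdot(8H-3E)=d .
\end{equation}
Moreover the degree of $c_2(\tilde G_j)$ on any fixed divisor of $Y$ is $O(d)$.

\step{2}{Descent to $X$.}

The bundle $\tilde G_j$ is acyclic with determinant $\omega_Y$. It has no summand of positive degree on the normalization of any test curve. We move it to the right along \eqref{chain}, using Lemma \ref{blowup} for the blow-ups and \S\ref{flop} for the flop.

At each stage, the curves that remain to be contracted still carry no summand of positive degree. For the flop this is clear. For a blow-up, it holds because $\sigma^*G\to G'$ is injective on the normalization of a strict transform. A rank $2$ bundle on $\p^1$ of degree $-1$ or $0$ with no positive summand is balanced. So the hypotheses of the next stage are satisfied.

We end with an acyclic rank $2$ bundle on $X$ with determinant $\OO_X(-1)$, which we write as $F_j(-1)$. Since $\HH^0(F_j(-1))=0$, the bundle $F_j$ is stable. By \eqref{classes} and \eqref{c2}, we have $c_2(F_j)=d$. So $F_j\in\MI(d)$.

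\step{3}{The dimensions.}

Set $v_j=\df(F_j)$. This is the dimension of an irreducible component of $\MI(d)$. As $F_j$ is simple, all the bundles met in Step 2 are simple. We apply the estimate of Lemma \ref{blowup} to each of the blow-ups in \eqref{chain}, including $\tau$, and find $v_j=u_j+O(d)$.

By Proposition \ref{onP}, there are therefore constants $c',c''>0$ such that, for large $d$,
\[
v_0\le c''d,\qquad v_{j+1}\le v_j+c''d,\qquad v_k\ge c'd^{3/2}.
\]
Given $x\in[0,c'd^{3/2}]$, the first $j$ with $v_j\ge x$ satisfies $v_j\le x+c''d$.
\end{proof}

\section{Instanton sheaves and the Brill-Noether locus}\label{sec:bn}

In this section $d\ge7$ and $r=d-5$.

\subsection{Stability of the bundle on $\Gamma$}

The next result answers the question raised in \cite[Remark 5.8]{BF}.

\begin{prop}\label{stable}
For every $F\in\In(d)$, the bundle $\cF=\phx(F)$ is stable.
\end{prop}

\begin{proof}
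Consider the additive function $\delta=5c_1-2\rk$ on sheaves on $X$. We have $\delta(\UU^*)=0$, $\delta(\UU(1))=5$ and $\delta(\EE_y)=1$. Every quotient of a $\mu$-semistable sheaf with $\delta\ge0$ has $\delta\ge0$.

We claim that every quotient $T$ of $\ph(\cF)$ of positive rank has $\delta(T)>0$. By \eqref{res}, $T$ is an extension of a quotient $T''$ of $F$ by a quotient $T'$ of $(\UU^*)^{\oplus2r}$. So $\delta(T)\ge0$. Suppose that $\delta(T)=0$. Then $T''$ is supported in codimension at least $2$, and $T'$ has a $\mu$-stable torsion-free quotient with $\delta=0$. This quotient receives a non-zero map from $\UU^*$, so its double dual is $\UU^*$. As $T^{**}=(T')^{**}$, we obtain a non-zero map $\ph(\cF)\to\UU^*$. This contradicts $\phx(\UU^*)=0$, and the claim is proved.

Now let $0\to\cK\to\cF\to\cQ\to0$ be an exact sequence of non-zero bundles. Since $\cH^1(\ph(\cF))=0$, also $\cH^1(\ph(\cQ))=0$. So $\ph(\cQ)$ is a bundle, and we have an exact sequence
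\[
\ph(\cF)\to\ph(\cQ)\to\cH^1(\ph(\cK))\to0 .
\]
The first map is non-zero, as $\ph$ is faithful. By the claim, its image has $\delta>0$.

Take a reduced divisor $\mathfrak a$ of large degree on $\Gamma$, and apply $\ph$ to $\cK\subset\cK(\mathfrak a)$. This shows that $\cH^1(\ph(\cK))$ is a quotient of a direct sum of bundles $\EE_y$, so it has $\delta\ge0$. By \eqref{class}, we conclude that
\[
\deg\cQ-5\rk\cQ=\delta(\ph(\cQ))\ge1 .
\]
Hence $\mu(\cQ)\ge5+1/\rk\cQ>5+1/r=\mu(\cF)$.
\end{proof}

\subsection{The open immersion}

Let $W_d^\circ\subset W_d$ consist of the bundles $\cF$ such that:
\begin{enumerate}[a)]
\item $\HH^1(\Gamma,\cF\ts\EE_x)=0$ for all $x\in X$;
\item $\HH^0(\Gamma,\cF\ts\GG_x)=0$ for all $x$ outside a closed subset of $X$ of dimension at most $1$.
\end{enumerate}
By semicontinuity and properness of $X$, this is an open subscheme.

\begin{thm}\label{immersion}
Let $X$ be a smooth prime Fano threefold of genus $7$ and let $d\ge7$. Then $F\mapsto\phx(F)$ defines an isomorphism of schemes $\varphi:\In(d)\to W_d^\circ$. The sheaf $F$ is locally free at $x$ if and only if $\HH^0(\Gamma,\phx(F)\ts\GG_x)=0$.
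\end{thm}

\begin{proof}
The inverse map is given by a cokernel, as in \cite{BF}. If $\cF$ satisfies (a), then $\ph(\cF)$ is a bundle with fibres $\HH^0(\cF\ts\EE_x)$. The sequence \eqref{GUE} induces a map
\[
\zeta_\cF:\HH^0(\cF)\ts\UU^*\to\ph(\cF),
\]
whose kernel on the fibre at $x$ is $\HH^0(\cF\ts\GG_x)$.

\step{1}{If $F\in\In(d)$, then $\cF=\phx(F)$ lies in $W_d^\circ$ and $F\cong\cok\zeta_\cF$.}

By Propositions \ref{known} and \ref{stable}, the bundle $\cF$ lies in $W_d$ and satisfies (a). The map $\HH^0(\cF)\to\Hom(\UU^*,\ph(\cF))$ defined by $\zeta_\cF$ is injective. Since $\Hom(\UU^*,F)=0$, its target has dimension $2r$, and $\zeta_\cF$ is identified with the first map of \eqref{res}. So $\zeta_\cF$ is injective on the fibre at $x$ exactly when $F$ is locally free at $x$. This gives (b) and the last assertion of the theorem.

\step{2}{If $\cF\in W_d^\circ$, then $\hh^0(\cF)=2r$ and $F=\cok\zeta_\cF$ lies in $\In(d)$.}

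By (b), the map $\zeta_\cF$ is injective and $F$ is locally free in codimension $1$. Having homological dimension at most $1$, the sheaf $F$ is then torsion-free. By \eqref{class}, its rank is $10r+2-5\hh^0(\cF)$. This forces $\hh^0(\cF)=2r$, and then \eqref{class} gives $\rk F=2$, $c_1(F)=1$, $c_2(F)=d$.

Since $\phx(\OO_X)=0$ and $\UU$ is acyclic, all the groups $\Ext^i(F,\OO_X)$ vanish. So $F(-1)$ is acyclic by Serre duality, and $c_3(F)=0$ by Riemann-Roch. A destabilizing quotient of $F$ would give a non-zero map $F\to\OO_X$. Hence $F$ is stable.

\step{3}{Both constructions work in families.}

Let $F$ be a flat family of instanton sheaves over a scheme $T$. Integral functors commute with base change, so $\cF=\phx(F)$ is a family of stable bundles on $\Gamma$. We must check that the equations of $W_d$ vanish on $T$. Write $\RR\Hom_T$ for the derived relative Hom over $T$. Adjunction and \eqref{phO} give an exact triangle
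\[
\RR\Hom_T(\UU(1),F)[1]\to\RR\Hom_T(\OO,\cF)\to\RR\Hom_T(\UU^*,F).
\]
By Proposition \ref{known}(ii) and Serre duality, the first term is a bundle $A$ of rank $2r$ in degree $0$. Locally on $T$, represent the middle term by a complex of bundles $K^0\to K^1$. Then $A\to K^0$ is injective on every fibre, and the differential factors through the bundle $K^0/A$. So its minors of order $\rk K^0-2r+1$ vanish, and we obtain a morphism $T\to W_d^\circ$.

Conversely, let $\cF$ be a family defined by a morphism $T\to W_d^\circ$. The minors above vanish, and by Step 2 the minors of order one less generate the unit ideal. So the direct image of $\cF$ on $T$ is locally free of rank $2r$ and commutes with base change. The relative map $\zeta_\cF$ is injective on each $X\times\{t\}$, so its cokernel is a flat family of instanton sheaves.

Since $\phx(\UU^*)=0$ and $\phx\ph\cong\mathrm{id}$, we have $\phx(\cok\zeta_\cF)\cong\cF$. Starting instead from a family $F$, the composition of $\zeta_{\phx(F)}$ with $\ph\phx(F)\to F$ is zero, because $\Hom(\UU^*,F_t)=0$ for all $t$. The induced map $\cok\zeta_{\phx(F)}\to F$ is an isomorphism on each fibre by Step 1, hence an isomorphism. The two moduli functors are thus isomorphic, and the theorem follows.
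\end{proof}

\subsection{Components of the Brill-Noether locus}

We end by drawing the consequences for $W_d$. Part (ii) below uses elementary transformations along curves, in the way introduced on $\p^3$ by Jardim, Markushevich and Tikhomirov \cite{JMT}.

\begin{corol}\label{final}
The map $\varphi$ sends distinct irreducible components of $\In(d)$ birationally onto distinct irreducible components of $W_d$. Moreover, there is $c>0$ such that the following hold for large $d$.
\begin{enumerate}[i)]
\item At least $c\sqrt d$ components of $W_d$ meet $\varphi(\MI(d))$. The largest dimension of such a component lies between $c\,d^{3/2}$ and $17\,d^{3/2}+26\,d$.
\item We have $d^2/24-O(d)\le\dim\In(d)\le\dim W_d\le6(d-5)^2+1$. In particular $\varphi(\MI(d))$ is not dense in $W_d$.
\end{enumerate}
\end{corol}

\begin{proof}
The first assertion and (i) follow from Theorems \ref{upper}, \ref{lower} and \ref{immersion}. The last bound in (ii) is the dimension of the moduli space of stable bundles of rank $r$ on $\Gamma$. It remains to bound $\dim\In(d)$ from below.

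By Theorem \ref{lower}, we can fix an instanton bundle $F_0$ with $c_2(F_0)=d_0$ in each residue class modulo $12$. Write $d=d_0+n$ with $n=12s$. Let $C$ be a general complete intersection of type $(1,s)$ in $X$. It has degree $n$ and genus $g=n^2/24+1$. For large $s$, the bundle $F_0|_C$ is semistable, by Flenner's theorem \cite[Theorem 7.1.1]{HL} applied on the K3 section.

Consider the pairs $(\cL,\alpha)$, where $\cL$ is a line bundle on $C$ with $\cL(-1)$ acyclic, and $\alpha:F_0|_C\to\cL$ is a non-zero map up to scalars. Since $\chi(F_0^*\ts\cL)=n$, these pairs depend on at least $g+n-1$ parameters.

A pair for which $\alpha$ vanishes on a divisor of degree $j>0$ is determined by this divisor and by a quotient line bundle of $F_0|_C$. The tangent space to the Quot scheme at that quotient is the space of sections of a line bundle of degree $2g-2+n-2j\ge0$. By Riemann-Roch and Clifford's theorem, such pairs depend on at most $\max(g+n-1-j,\ g+n/2)$ parameters. So the pairs with $\alpha$ surjective depend on at least $g+n-1$ parameters.

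For a surjective $\alpha$, the kernel $F$ of $F_0\to\cL$ is stable with $c_1(F)=1$ and $c_2(F)=d$. The sheaf $F(-1)$ is acyclic, so $c_3(F)=0$ and $F\in\In(d)$. The pair is recovered from the inclusion $F\subset F^{**}=F_0$. Hence $\dim\In(d)\ge n^2/24+n$.
\end{proof}

\end{document}
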